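\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\A{{\mathbb A}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\D{{\mathfrak D}}
\def\Re{\mathfrak{Re\,}}
\def\Im{\mathfrak{Im\,}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\trig}{trig}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Timoshenko systems with monotone memory kernels]
{Timoshenko systems with arbitrary monotone memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear Timoshenko system with fading memory is studied for every nonincreasing summable kernel and for all wave speeds. Exponential stability is completely characterized. It never occurs for unbounded kernels, and for step kernels it depends on the boundary conditions. Whenever it fails, the decay rate of classical solutions is determined by matching upper and lower bounds.
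\end{abstract}

\maketitle

\section{Introduction}

\noindent
On the interval ${\mathfrak I}=[0,\ell]$, we study the Timoshenko system with memory
\begin{equation}
\label{TIMO}
\begin{cases}
\rho_1 \varphi_{tt} -\kappa(\varphi_x +\psi)_x = 0,\\
\displaystyle
\rho_2 \psi_{tt} -b\psi_{xx} +\int_0^\infty \mu(s)\psi_{xx}(t-s)\,\d s+\kappa(\varphi_x +\psi)= 0,
\end{cases}
\end{equation}
subject to the Dirichlet conditions
$$\varphi(0,t)=\varphi(\ell,t)=\psi(0,t)=\psi(\ell,t)=0.$$
No relation is imposed on the positive constants $\rho_1,\rho_2,\kappa,b$. The kernel $\mu$ is any nonnegative nonincreasing function on $\R^+=(0,\infty)$, taken right-continuous, such that
$$m:=\int_0^\infty\mu(s)\,\d s>0,\qquad a:=b-m>0.$$
Thus $\mu$ may be unbounded at the origin, and it may have jumps or a Cantor part.

In the history framework of Dafermos \cite{DAF}, the system generates a contraction semigroup $S(t)=\e^{t\A}$ on a Hilbert space $\H$. Conti, Dell'Oro and Pata \cite{CDP} treated equal wave speeds and kernels that are absolutely continuous on $[0,\infty)$. They proved that $S(t)$ is then exponentially stable if and only if, for some $C\geq1$ and $\delta>0$,
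\begin{equation}
\label{NEC}
\mu(\sigma+s)\leq C\e^{-\delta\sigma}\mu(s),\qquad\forall\sigma\geq0,\ \forall s>0.
\end{equation}
Our first result dispenses with both assumptions. Set
$$b_\star=\frac{\kappa\rho_2}{\rho_1},\qquad
\omega=\frac\pi\ell\sqrt{\frac\kappa{\rho_1}},\qquad
D(\lambda)=\lambda\int_0^\infty\mu(s)\sin\lambda s\,\d s.$$

\begin{theorem}
\label{MAIN}
The semigroup $S(t)$ is exponentially stable if and only if the following four conditions hold:
\begin{enumerate}
\item[(i)] $\mu$ satisfies \eqref{NEC};
\item[(ii)] the wave speeds are equal, that is, $b=b_\star$;
\item[(iii)] $\mu$ is bounded;
\item[(iv)] $\inf_{j\geq1}D(j\omega)>0$, where $j$ runs over the integers.
\end{enumerate}
\end{theorem}

Our second result describes all the other cases, in terms of the function
$$h(t)=\|S(t)(1-\A)^{-1}\|,$$
which is the best decay rate valid uniformly for data in the domain of $\A$. We introduce the complex stiffness
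$$B(\zeta)=b-\int_0^\infty\mu(s)\e^{-\zeta s}\,\d s$$
and, for $\lambda>0$, the quantities
$$\beta(\lambda)=\Re B(\ii\lambda),\qquad
\Delta(\lambda)=1+\lambda|B(\ii\lambda)-b_\star|,\qquad
\Theta(\lambda)=\frac{1+D(\lambda)}{\Delta(\lambda)^2}.$$
Let $0<\Omega_1(r)\leq\Omega_2(r)\leq\cdots$ be the frequencies, repeated according to multiplicity, of the elastic beam obtained from \eqref{TIMO} by putting $\mu=0$ and $b=r$. We will see that the equation
$$\lambda=\Omega_n(\beta(\lambda))$$
has exactly one positive solution $\lambda_n$. A {\it mode} of $\lambda_n$ is an eigenfunction $(\varphi,\psi)$ of frequency $\lambda_n$ of the elastic beam with $r=\beta(\lambda_n)$, normalized by $\rho_1\|\varphi\|_{L^2}^2+\rho_2\|\psi\|_{L^2}^2=1$. Calling $p_n$ the least value of $\rho_2\|\psi\|_{L^2}^2$ among these modes, we define
$$\gamma_n=\min\big\{p_nD(\lambda_n),\,\Theta(\lambda_n)\big\},\qquad
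\Gamma(t)=\sup_{n\geq1}\frac{\e^{-\gamma_nt}}{n}.$$

\begin{theorem}
\label{RATE}
If \eqref{NEC} fails, then $h(t)=1$ for every $t\geq0$. If \eqref{NEC} holds, then either $\inf_n\gamma_n>0$ and $S(t)$ is exponentially stable, or $\inf_n\gamma_n=0$ and there is $M\geq1$ such that
$$\frac1M\,\Gamma(Mt)\leq h(t)\leq M\,\Gamma(t/M),\qquad\forall t\geq0.$$
\end{theorem}

For instance, let \eqref{NEC} hold and let $\mu(s)$ be comparable to $s^{-\alpha}$ near zero, with $0<\alpha<1$. Then $h(t)$ has exact order $t^{-1/\alpha}$ for equal speeds, and $t^{-1/(2-\alpha)}$ otherwise. Further examples are given in Section~\ref{Ex}, and Section~\ref{Mixed} extends both theorems to mixed boundary conditions.

Condition \eqref{NEC} is due to Chepyzhov and Pata \cite{CP}. The role of equal speeds was discovered in \cite{SOU} for frictional damping, and in \cite{AMM,MRFS} for memory. The comparison with earlier results is carried out in Sections~\ref{Nec}, \ref{Suf} and~\ref{Ex}.

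\begin{remark}
The term $p_nD(\lambda_n)$ is the damping predicted by first-order perturbation, as in the modal strain energy method of structural engineering \cite{JK}. The term $\Theta(\lambda_n)$ limits the transfer of energy from the undamped equation to the damped one. A singular kernel makes $\Delta$ unbounded, just as a difference of speeds does, and this explains~(iii).
\end{remark}

\section{Functional Setting and Notation}

\noindent
All spaces are complex, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2({\mathfrak I})$. The latter symbol also denotes operator norms. The constants implied in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $\mu$, $\ell$ and the coefficients, and so does the threshold implied in the word ``large''. We put $k_j=j\pi/\ell$.

\subsection*{The spaces}
For $u=(\varphi,\psi)$, we norm $H=L^2\times L^2$ and $V=H^1_0\times H_0^1$ by
$$\|u\|_H^2=\rho_1\|\varphi\|^2+\rho_2\|\psi\|^2,\qquad
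\|u\|_V^2=\kappa\|\varphi_x+\psi\|^2+a\|\psi_x\|^2,$$
and we identify $V\subset H\subset V^*$. The phase space is $\H=V\times H\times\M$, where
$$\M=L^2_\mu(\R^+;H^1_0),\qquad\|\eta\|_\M^2=\int_0^\infty\mu(s)\|\eta_x(s)\|^2\,\d s.$$
The elements of $\M$ are regarded as functions on the interval $\{\mu>0\}$. Right translations form a contraction semigroup $\Sigma(t)$ on $\M$, with generator
$$T\eta=-\eta_s,\qquad\D(T)=\{\eta\in\M:\ \eta_s\in\M,\ \eta(0)=0\}.$$
Since $\|\Sigma(t)\|^2=\sup_{\mu(s)>0}\mu(s+t)/\mu(s)$, this semigroup is exponentially stable exactly when \eqref{NEC} holds (cf.\ \cite[Theorem 3.3]{CP}). We will use the Gearhart--Pr\"uss criterion \cite{Pru} in the following form.

\begin{theorem}
\label{GP}
A contraction semigroup on a Hilbert space is exponentially stable if and only if the resolvent of its generator exists and is uniformly bounded on $\ii\R$.
\end{theorem}

\subsection*{The kernel}
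Let $\nu$ be the positive measure on $\R^+$ with $\nu((s,\infty))=\mu(s)$. By Fubini's theorem, $\int s\,\d\nu=m$ and
\begin{equation}
\label{Phi}
\Phi(\zeta):=\zeta(b-B(\zeta))=\int(1-\e^{-\zeta s})\,\d\nu(s),\qquad
D(\lambda)=\int(1-\cos\lambda s)\,\d\nu(s).
\end{equation}
In particular, $D\geq0$. Note also that
$$B(\ii\lambda)=\beta(\lambda)+\ii D(\lambda)/\lambda,\qquad a\leq\beta\leq2b,\qquad
1+D\leq\Delta\lesssim1+\lambda,\qquad\Theta\leq1/\Delta.$$
As $|\Phi'(\ii\lambda)|\leq m$, the functions $D$ and $\Delta$ are Lipschitz. Therefore
\begin{equation}
\label{slow}
|\lambda-\lambda'|\lesssim1\quad\Longrightarrow\quad
\Delta(\lambda)\asymp\Delta(\lambda'),\quad\Theta(\lambda)\asymp\Theta(\lambda').
\end{equation}
If $D(\lambda)=0$ for some $\lambda>0$, then $\nu$ is carried by $(2\pi/\lambda)\N$. In that case $D$ has period $\lambda$, and $B(\ii j\lambda)=b$ for all integers $j\geq1$.

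Under \eqref{NEC}, we fix a positive $\delta_0<\min\{1,\delta/2\}$ with $\int_0^\infty\mu(s)\e^{\delta_0s}\,\d s<b$. On the half-plane $\Pi=\{\Re\zeta>-\delta_0\}$ the function $B$ is analytic, and
\begin{equation}
\label{Bder}
\Re B(\zeta)\asymp|B(\zeta)|\asymp1,\qquad|\zeta B'(\zeta)|=|b-B(\zeta)-\Phi'(\zeta)|\lesssim1.
\end{equation}
Moreover $\int s^2\,\d\nu<\infty$. Since $\sqrt{2D(\lambda)}$ is the norm of $1-\e^{\ii\lambda s}$ in $L^2(\nu)$, we get
\begin{equation}
\label{sqrtD}
\big|\sqrt{D(\lambda)}-\sqrt{D(\lambda')}\,\big|\leq\sqrt{D(\lambda-\lambda')}\lesssim|\lambda-\lambda'|.
\end{equation}

\subsection*{The frequencies}
For $\Re r>0$, consider the coercive operator $K_r:V\to V^*$ given by
$$K_ru=\Big(-\frac\kappa{\rho_1}(\varphi_x+\psi)_x,\ -\frac r{\rho_2}\psi_{xx}+\frac\kappa{\rho_2}(\varphi_x+\psi)\Big).$$
Its part in $H$ has domain $V\cap(H^2\times H^2)$. By a {\it unit vector} we mean an element of this domain with $\|u\|_H=1$. For real $r$, the operator is selfadjoint with eigenvalues $\Omega_n(r)^2$, and the min-max principle gives
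\begin{equation}
\label{minmax}
\Omega_n(r)\asymp n,\qquad1\leq\frac{\Omega_n(r')}{\Omega_n(r)}\leq\sqrt{\frac{r'}r},\qquad a\leq r\leq r'\leq2b.
\end{equation}
An eigenfunction of $K_r$ with $\psi=0$ would have $\varphi_x=0$, by the second equation, and would vanish. Hence $p_n>0$.

The operators $K_r$ commute with the reflection $u\mapsto(-\varphi(\ell-x),\psi(\ell-x))$. We say that $u$ {\it has a parity} if it lies in one of the two eigenspaces of this reflection. Then $\psi$ and $\varphi_x$ are both even or both odd about $\ell/2$.

\begin{lemma}
\label{freq}
The numbers $\lambda_n$ are well defined, $\lambda_n\asymp n$, and
\begin{equation}
\label{fix}
|\lambda_n-\lambda|\lesssim|\Omega_n(\beta(\lambda))-\lambda|,\qquad\forall\lambda>0.
\end{equation}
If a unit vector $u$ satisfies $\|(K_{\beta(\lambda)}-\lambda^2)u\|_H=\lambda E$, then $|\lambda_n-\lambda|\lesssim E$ for some $n$. If $u$ has a parity, we can choose $\lambda_n$ having a mode of that parity.
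\end{lemma}

\begin{proof}
The derivative of $x-3\sin x/(2+\cos x)$ is $(1-\cos x)^2/(2+\cos x)^2$, so that $3\sin x\leq x(2+\cos x)$ for $x\geq0$. By \eqref{Phi},
$$2\beta(\lambda)-\lambda\beta'(\lambda)=2b-\int s\Big(\frac{3\sin\lambda s}{\lambda s}-\cos\lambda s\Big)\d\nu(s)\geq2a,$$
whence $\lambda\beta'/\beta\leq2-a/b$. In view of \eqref{minmax}, the continuous function $\phi(\lambda)=\log[\lambda/\Omega_n(\beta(\lambda))]$ satisfies
$$\phi(\lambda')-\phi(\lambda)\geq\frac a{2b}\log\frac{\lambda'}\lambda,\qquad\lambda'>\lambda.$$
Thus $\phi$ has a unique zero $\lambda_n$, with $\lambda_n\asymp n$ and $|\log(\lambda_n/\lambda)|\lesssim|\phi(\lambda)|$. This gives \eqref{fix} when $|\phi(\lambda)|\leq1$. When $|\phi(\lambda)|>1$, the right-hand side of \eqref{fix} is comparable to $n+\lambda$, and the estimate is trivial.

Given $u$, the spectral theorem provides $n$ with $|\Omega_n(\beta(\lambda))-\lambda|\leq E$, and \eqref{fix} applies. For the last claim, repeat the whole argument with $K_r$ restricted to the relevant parity class.
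\end{proof}

\section{The Contraction Semigroup}

\noindent
With the history variable $\eta^t(s)=\psi(t)-\psi(t-s)$, system \eqref{TIMO} becomes $z'=\A z$. Here $z=(u,\tilde u,\eta)$, $\tilde u=(\tilde\varphi,\tilde\psi)$, and
$$\A z=(\tilde u,\,-K_au+Q\eta,\,T\eta+\tilde\psi),\qquad
Q\eta=\Big(0,\frac1{\rho_2}\int_0^\infty\mu(s)\eta_{xx}(s)\,\d s\Big)\in V^*.$$
The domain $\D(\A)$ is defined by the conditions $\tilde u\in V$, $\eta\in\D(T)$ and $K_au-Q\eta\in H$. On it,
$$\Re\la\A z,z\ra_\H=\Re\la T\eta,\eta\ra_\M\leq0.$$
Let $\Re\zeta>0$, or let $\zeta\in\Pi$ if \eqref{NEC} holds. Then $\zeta-T$ is invertible. Writing $v=(v_1,v_2)$, the equation $(\zeta-\A)z=(v,\tilde v,\xi)$ is equivalent to
\begin{equation}
\label{red}
\tilde u=\zeta u-v,\qquad\eta=(1-\e^{-\zeta s})\psi+\hat\xi,\qquad
P(\zeta)u=\zeta v+\tilde v+Q\hat\xi,
\end{equation}
where
$$P(\zeta)=\zeta^2+K_{B(\zeta)},\qquad
\hat\xi(s)=[(\zeta-T)^{-1}(\xi-v_2)](s)=\int_0^s\e^{-\zeta(s-\sigma)}(\xi(\sigma)-v_2)\,\d\sigma.$$
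Since $P(1)$ is coercive, $1-\A$ is onto. By the Lumer--Phillips theorem, $\A$ generates a contraction semigroup $S(t)$. We write $R(\zeta)=(\zeta-\A)^{-1}$.

The operator $P(\zeta):V\to V^*$ is a compact perturbation of a coercive one. Hence $\zeta$ belongs to the resolvent set of $\A$ if $P(\zeta)$ is injective, and it is an eigenvalue of $\A$ otherwise. Taking $v=0$ and $\xi=0$ in \eqref{red}, we also find
\begin{equation}
\label{compr}
\|\zeta P(\zeta)^{-1}\|_{H\to H}\leq\|R(\zeta)\|.
\end{equation}

\begin{lemma}
\label{noNEC}
If \eqref{NEC} fails, then $h(t)=1$ for every $t\geq0$.
\end{lemma}

\begin{proof}
Suppose $\A$ invertible. Solving $\A z=(0,0,\xi)$, we see that the injective operator $T$ is onto, hence invertible. Multiplication by $\e^{\ii\lambda s}$ is a unitary equivalence between $T$ and $T-\ii\lambda$. By Theorem~\ref{GP}, $\Sigma(t)$ is exponentially stable, and \eqref{NEC} holds.

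So, if \eqref{NEC} fails, zero is a boundary point of the spectrum of $\A$. There are then $z_j\in\D(\A)$ of norm one with $\A z_j\to0$. Consequently $S(t)R(1)z_j-z_j\to0$, and $h(t)\geq1$. The opposite inequality follows from contractivity.
\end{proof}

{\it From now on, \eqref{NEC} is assumed.} For real $\lambda$ we put
$$g(\lambda)=\min\big\{1,\|R(\ii\lambda)\|^{-1}\big\},$$
with $g(\lambda)=0$ if $\ii\lambda$ is in the spectrum. This function is even and $1$-Lipschitz. Besides, $g(0)>0$, because $P(0)=K_a$. For $\lambda>0$ we have
\begin{equation}
\label{diss}
\lambda\,\Im\la P(\ii\lambda)u,u\ra_H=D(\lambda)\|\psi_x\|^2.
\end{equation}
Since eigenfunctions have $\psi\neq0$, it follows that
\begin{equation}
\label{zeros}
g(\lambda)=0\quad\Longleftrightarrow\quad\lambda=\lambda_n\ \text{for some $n$ with }\gamma_n=0.
\end{equation}
Finally, we set
$$\eps(\lambda)=\min\big\{\lambda^{-1}\|P(\ii\lambda)u\|_H:\ u\text{ is a unit vector}\big\}.$$
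The minimum is attained by compactness, and a minimizer can be chosen with a parity.

\begin{lemma}
\label{geps}
For $\lambda\geq1$ we have $g(\lambda)\asymp\min\{1,\eps(\lambda)\}$.
\end{lemma}

\begin{proof}
One inequality is \eqref{compr}. For the other, let $\eps=\eps(\lambda)>0$, and consider \eqref{red} with $\zeta=\ii\lambda$ and data of norm one. Then $\|\hat\xi\|_\M\lesssim1$. The monotonicity of $\mu$ gives
$$\Big|\int_\sigma^\infty\mu(s)\e^{-\ii\lambda s}\,\d s\Big|\leq\frac{2\mu(\sigma)}\lambda,$$
so that $\|Q\hat\xi\|_{V^*}\lesssim1/\lambda$ by Fubini's theorem. Thus $w=\tilde u/\zeta=u-v/\zeta$ solves
$$P(\zeta)w=\tilde v+F,\qquad F=Q\hat\xi-K_{B(\zeta)}v/\zeta,\qquad\|F\|_{V^*}\lesssim1/\lambda.$$
By coercivity, $w_0=(\lambda^2+K_{B(\zeta)})^{-1}F$ satisfies $\|w_0\|_V+\lambda\|w_0\|_H\lesssim1/\lambda$. Hence
$$P(\zeta)(w-w_0)=\tilde v+2\lambda^2w_0$$
is bounded in $H$, and $\lambda\|w\|_H\lesssim1+1/\eps$. Testing the equation for $w$ with $w$, we obtain the same bound for $\|w\|_V$. By \eqref{red}, $\|z\|_\H\lesssim1+1/\eps$.
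\end{proof}

\section{Resolvent Estimates}
\label{Res}

\noindent
We now compare $g$ with the numbers $\gamma_n$. We write $k=\lambda\sqrt{\rho_1/\kappa}$, so that $\rho_2\lambda^2=b_\star k^2$, and we omit the argument $\lambda$ when it is clear. The relation $\|(K_r-\lambda^2)u\|_H=\lambda E$ translates into
\begin{align}
\label{eq1}
\varphi_{xx}+k^2\varphi+\psi_x&=\lambda f_1,\\
\label{eq2}
r\psi_{xx}+(b_\star k^2-\kappa)\psi-\kappa\varphi_x&=\lambda f_2,
\end{align}
with $\|f_1\|+\|f_2\|\asymp E$.

\begin{lemma}
\label{obs}
There is $E_0>0$ with the following property. Let $\lambda$ be large, let $r\in\{B(\ii\lambda),\beta(\lambda)\}$, and let $u$ be a unit vector with $E\leq E_0$. Then
$$\|\psi\|\gtrsim1/\Delta,\qquad\|\psi_x\|\asymp\lambda\|\psi\|,\qquad
\|\psi_{xx}\|\lesssim\lambda^2\|\psi\|,\qquad\|\varphi_x\|_\infty\lesssim\lambda.$$
If in addition $\|\psi\|\leq E_0$, then $|\varphi_x(0)|\asymp\lambda$.
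\end{lemma}

\begin{proof}
Testing with $u$ gives $\|u\|_V\lesssim\lambda$. In particular, $y:=\|\psi_x\|/\lambda\lesssim1$. By variation of constants in \eqref{eq1},
$$\varphi=A\sin kx+\varphi_\star,\qquad A=\varphi_x(0)/k,\qquad
\|\varphi_\star\|_\infty+\lambda^{-1}\|\varphi_{\star x}\|_\infty\lesssim y+E.$$
Hence $|A|\lesssim1$, $\|\varphi_x\|_\infty\lesssim\lambda$ and
\begin{equation}
\label{Alow}
1\lesssim|A|+\|\psi\|+y+E.
\end{equation}
We test \eqref{eq2} with $w=\sin^2(\pi x/\ell)\cos kx$, moving both derivatives from $\psi$ to $w$. We have
$$rw_{xx}+(b_\star k^2-\kappa)w=k^2(b_\star-r)w+O(\lambda)=O(\lambda\Delta),$$
while $\la\cos kx,w\ra\to\ell/4$ as $\lambda\to\infty$. Therefore $|A|\lesssim\Delta\|\psi\|+y+E$. For small $E_0$, \eqref{Alow} yields
\begin{equation}
\label{obs1}
1\lesssim\Delta\|\psi\|+y.
\end{equation}
Next, we test \eqref{eq2} with $\psi$ and take real parts. Since $|\la\varphi_x,\psi\ra|=|\la\varphi,\psi_x\ra|\lesssim\lambda\min\{\|\psi\|,y\}$, we get
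$$y^2\lesssim\|\psi\|^2+\|\psi\|/\lambda,\qquad\|\psi\|^2\lesssim y^2+(y+E\|\psi\|)/\lambda.$$
The first inequality gives $y\lesssim\|\psi\|+1/\lambda$. For large $\lambda$, \eqref{obs1} then implies $\|\psi\|\gtrsim1/\Delta\gtrsim1/\lambda$. The two inequalities now reduce to $y\lesssim\|\psi\|$ and $\|\psi\|\lesssim y+E\|\psi\|$, so that $y\asymp\|\psi\|$. The bound on $\psi_{xx}$ is read from \eqref{eq2}, and the last claim from \eqref{Alow}.
\end{proof}

Applying the lemma to the modes, and recalling that every $p_n$ is positive, we obtain
\begin{equation}
\label{pn}
\Delta(\lambda_n)^{-2}\lesssim p_n\leq1,\qquad\forall n\geq1.
\end{equation}
The next two lemmas show that each of the two terms in $\gamma_n$ produces a peak of the resolvent.

\begin{lemma}
\label{modal}
For large $n$ we have $g(\lambda_n)\lesssim p_nD(\lambda_n)$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_n$. We may assume $\eps=\eps(\lambda)>0$. Let $u$ be a mode with $\rho_2\|\psi\|^2=p_n$, and let $v=(v_1,v_2)$ solve $P(\ii\lambda)v=\lambda u$, so that $\|v\|_H\leq1/\eps$. We test this equation with $u$, which lies in the kernel of the selfadjoint operator $K_\beta-\lambda^2$, and then with $v$, using \eqref{diss}. This gives
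$$D|\la v_{2x},\psi_x\ra|=\lambda^2,\qquad D\|v_{2x}\|^2\leq\lambda^2/\eps.$$
Hence $\eps\leq D\|\psi_x\|^2/\lambda^2\lesssim p_nD$, by Lemma~\ref{obs}.
\end{proof}

\begin{lemma}
\label{ceiling}
For every large $\bar\lambda$ there is $\lambda$ with $|\lambda-\bar\lambda|\lesssim1$ and $g(\lambda)\lesssim\Theta(\bar\lambda)$.
\end{lemma}

\begin{proof}
Since $g\leq1$, we may assume that $\Delta(\bar\lambda)$ exceeds any prescribed constant. We will construct an approximate solution to \eqref{eq1}--\eqref{eq2} with $r=B=B(\ii\lambda)$. Using the principal square root, define
$$q(\lambda)=\sqrt{\frac{\rho_2\lambda^2-\kappa}{B(\ii\lambda)}},\qquad
\Xi_j(\lambda)=1+(-1)^j\e^{-\ii q(\lambda)\ell}.$$
By \eqref{Bder}, for large $\lambda$ the function $q$ is Lipschitz, $|q|\asymp\lambda$ and $-\Im q\asymp D$. We claim that
\begin{equation}
\label{nonres}
\liminf_{j\to\infty}\big(|\Xi_j(j\omega)|+|\Xi_{j+1}((j+1)\omega)|\big)>0.
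\end{equation}
If not, both terms tend to zero along a subsequence, and then so do $D(j\omega)$ and $D((j+1)\omega)$. By \eqref{sqrtD}, $D(\omega)=0$. Hence $B(\ii j\omega)=b$ for all $j$, and
$$\Xi_j(j\omega)=1+\chi^j+o(1),\qquad\chi=-\e^{-\ii\omega\ell\sqrt{\rho_2/b}}.$$
Along the subsequence, both $\chi^j$ and $\chi^{j+1}$ tend to $-1$. This forces $\chi=1$, which is absurd.

By \eqref{nonres}, there are a constant $c\in(0,1)$, independent of $\bar\lambda$, and an integer $j$ with $|j\omega-\bar\lambda|\leq\omega$, such that $|\Xi_j|\geq c$ on $J=[j\omega-c,j\omega+c]$. Note that $k=k_j$ at the center of $J$. For $\lambda\in J$, let
$$A=\frac{\kappa k_j}{b_\star k^2-\kappa-Bk_j^2}.$$
The denominator equals $k_j^2(b_\star-B)+O(\lambda)$, while $B(k^2-q^2)=k^2(B-b_\star)+\kappa$. As $\Delta$ is large on $J$ by \eqref{slow}, we infer that
$$|A|\asymp1/\Delta,\qquad|\Im A|=|A|^2\,\frac{k_jD}{\kappa\lambda}\lesssim\frac D{\Delta^2},\qquad
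|k^2-q^2|\asymp\lambda\Delta.$$
In particular, $A$ is small, and $k^2-k_j^2-k_j\Re A$ takes opposite signs at the endpoints of $J$. We fix $\lambda\in J$ at which it vanishes, and we set
\begin{gather*}
w=\frac{\e^{-\ii qx}+(-1)^j\e^{-\ii q(\ell-x)}}{\Xi_j(\lambda)},\qquad v=\frac{Aw_x}{k^2-q^2},\\
v_0=v(0)\Big(1-\frac x\ell\Big)\cos kx+v(\ell)\,\frac x\ell\,\cos k(\ell-x).
\end{gather*}
Then $w(0)=1$, $w(\ell)=(-1)^j$ and $w_{xx}=-q^2w$. Since $\Im q\leq0$, we have $|w|+|w_x|/\lambda\lesssim1$. Therefore, uniformly on $\mathfrak I$,
$$|v|+|v_0|\lesssim\Delta^{-2},\qquad|v_x|+|v_{0x}|+|v_{0xx}+k^2v_0|\lesssim\lambda\Delta^{-2}.$$
The pair
$$\varphi=\sin k_jx+v-v_0,\qquad\psi=A(\cos k_jx-w)$$
satisfies the boundary conditions, and its norm in $H$ is bounded below. Substituting it into \eqref{eq1}--\eqref{eq2}, we find
$$\lambda f_1=-\ii k_j(\Im A)\sin k_jx-(v_{0xx}+k^2v_0),\qquad\lambda f_2=-\kappa(v-v_0)_x.$$
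Thus $\eps(\lambda)\lesssim(1+D)/\Delta^2\asymp\Theta(\bar\lambda)$.
\end{proof}

Conversely, there are no higher peaks.

\begin{lemma}
\label{lower}
For every large $\lambda$ there is $n$ with $|\lambda_n-\lambda|\lesssim1$ and $\gamma_n\lesssim g(\lambda)$.
\end{lemma}

\begin{proof}
As $\gamma_n\leq1$, it suffices to obtain $\gamma_n\lesssim\eps=\eps(\lambda)$. Let $c\in(0,1)$ be a small constant, whose size is determined in the course of the proof.

If $|k_j-k|\leq\pi/\ell$, the normalization of $(\sin k_jx,0)$ satisfies \eqref{eq1}--\eqref{eq2} with $r=\beta$ and $E\lesssim1$. By Lemma~\ref{freq}, some $\lambda_n$ lies at bounded distance from $\lambda$, and $\gamma_n\lesssim\Theta(\lambda)$ by \eqref{slow}. This settles the case $\eps\geq c\,\Theta$.

Let then $\eps<c\,\Theta$, and let $u$ be a minimizer for $\eps$ having a parity. By Lemma~\ref{obs} and \eqref{diss},
\begin{equation}
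\label{small}
D/\Delta^2\lesssim D\|\psi\|^2\lesssim\eps<c(1+D)/\Delta^2.
\end{equation}
For small $c$, this implies $D\leq1$ and $\eps\leq2c/\Delta^2$. We now regard $u$ as an approximate eigenfunction of $K_\beta$. By the bound on $\psi_{xx}$, the error $E=\lambda^{-1}\|(K_\beta-\lambda^2)u\|_H$ satisfies
$$E\lesssim\eps+D\|\psi\|\lesssim\eps/\|\psi\|\lesssim\eps\Delta.$$
Hence, with constants independent of $c$,
\begin{equation}
\label{Esmall}
E\lesssim c/\Delta,\qquad E^2\lesssim\eps.
\end{equation}
Lemma~\ref{freq} provides $\lambda_n$ with $|\lambda_n-\lambda|\lesssim E$, together with a mode $u_n=(\varphi_n,\psi_n)$ of the same parity as $u$. By \eqref{sqrtD}, $D(\lambda_n)\lesssim D+\eps$. It remains to prove that
\begin{equation}
\label{claim}
\|\psi_n\|\lesssim\|\psi\|,
\end{equation}
for then \eqref{small} gives $\gamma_n\lesssim(D+\eps)\|\psi\|^2\lesssim\eps$.

Estimate \eqref{claim} is obvious if $\|\psi\|\geq c$. Suppose $\|\psi\|<c$, so that $\Delta\gtrsim1/c$. The constants below do not depend on $c$. Define the real numbers
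$$q=\sqrt{\frac{\rho_2\lambda^2-\kappa}{\beta}},\qquad
\tau=\frac\kappa{\beta(k^2-q^2)}=\frac\kappa{k^2(\beta-b_\star)+\kappa}.$$
Since $D$ is bounded and $\Delta$ is large, $|\tau|\asymp1/(\lambda\Delta)$. From \eqref{eq1}--\eqref{eq2} with $r=\beta$ we get, in the sense of distributions,
$$(\partial_{xx}+q^2)(\psi+\tau\varphi_x)=\lambda f_2/\beta+\tau(\lambda f_1-\psi_x)_x.$$
A particular solution, with the same parity as $\psi$, is
$$\psi_\star(x)=\int_{\ell/2}^x\Big[\frac\lambda{\beta q}\sin q(x-y)\,f_2(y)+\tau\cos q(x-y)\,(\lambda f_1-\psi_x)(y)\Big]\d y.$$
Writing $\trig$ for $\cos$ or $\sin$, according to the parity, we conclude that for some constant $A$
\begin{equation}
\label{normal}
\psi+\tau\varphi_x=A\trig\big(q(\ell/2-x)\big)+\psi_\star,\qquad
\|\psi_\star\|_\infty\lesssim E+\|\psi\|/\Delta.
\end{equation}
Taking $L^2$ norms, we find $|A|\lesssim\|\psi\|+1/\Delta\lesssim\|\psi\|$. At $x=0$, the left-hand side has modulus comparable to $1/\Delta$ by Lemma~\ref{obs}, whereas $|\psi_\star(0)|\lesssim c/\Delta$. For small $c$, therefore,
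\begin{equation}
\label{trig}
|\trig(q\ell/2)|\gtrsim\frac1{\Delta\|\psi\|}.
\end{equation}
Formula \eqref{normal} also holds for $u_n$ at the frequency $\lambda_n$, with zero error and with numbers $q_n,\tau_n,A_n$. Indeed, $D(\lambda_n)\lesssim1$ and $\Delta(\lambda_n)\asymp\Delta$. Accordingly,
$$\psi_n=A_n\trig\big(q_n(\ell/2-x)\big)+O(1/\Delta)$$
uniformly on $\mathfrak I$. By \eqref{Bder} and \eqref{Esmall}, $|q_n-q|\lesssim c/\Delta$, so \eqref{trig} remains true with $q_n$ in place of $q$. The condition $\psi_n(0)=0$ now yields $|A_n|\lesssim\|\psi\|$. Hence $\|\psi_n\|\lesssim\|\psi\|+1/\Delta\lesssim\|\psi\|$.
\end{proof}

Combining Lemmas \ref{modal}--\ref{lower} with \eqref{zeros} and Theorem~\ref{GP}, we arrive at
\begin{equation}
\label{crit}
S(t)\text{ is exponentially stable}\quad\Longleftrightarrow\quad\inf_n\gamma_n>0.
\end{equation}

\section{Theorem \ref{MAIN} (Necessity)}
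\label{Nec}

\noindent
We first compute $\gamma_n$ for bounded kernels and equal speeds.

\begin{lemma}
\label{bounded}
Assume {\rm (i)--(iii)}. Then
$$\gamma_n\asymp D(\Omega_n(b)),\qquad\Omega_n(b)=\lceil n/2\rceil\,\omega+O(1/n).$$
Moreover, $\inf_n\gamma_n>0$ if and only if {\rm (iv)} holds.
\end{lemma}

\begin{proof}
The measure $\nu$ is finite, so $|\Phi(\ii\lambda)|^2\lesssim D(\lambda)\lesssim1$ by the Cauchy--Schwarz inequality. Hence $\Delta\asymp\Theta\asymp1$, and \eqref{pn} gives $\gamma_n\asymp D(\lambda_n)$. By \eqref{minmax},
$$|\Omega_n(\beta(\lambda))-\Omega_n(b)|\lesssim n|\beta(\lambda)-b|\lesssim n\sqrt{D(\lambda)}/\lambda.$$
We use this at $\lambda=\lambda_n$ and, together with \eqref{fix}, at $\lambda=\Omega_n(b)$. The outcome is
$$|\lambda_n-\Omega_n(b)|^2\lesssim\min\{D(\lambda_n),D(\Omega_n(b))\},$$
and \eqref{sqrtD} entails $D(\lambda_n)\asymp D(\Omega_n(b))$.

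Put $u_1=\sqrt{\rho_1}\,\varphi$, $u_2=\sqrt{\rho_2}\,\psi$ and $\theta=\frac12\sqrt{\rho_1/\rho_2}$. After an integration by parts, the quadratic form of $K_b$ reads
$$\frac\kappa{\rho_1}\big(\|u_{1x}+\theta u_2\|^2+\|u_{2x}-\theta u_1\|^2\big)+O(\|u\|_H^2).$$
Let $w(x)$ be the rotation of $(u_1(x),u_2(x))$ by the angle $-\theta x$. This change of variables is unitary, preserves the Dirichlet conditions, and turns the bracket into $\|w_{1x}\|^2+\|w_{2x}\|^2$. By the min-max principle, $\Omega_n(b)^2=\lceil n/2\rceil^2\omega^2+O(1)$.

It follows that $\liminf_nD(\Omega_n(b))=\liminf_jD(j\omega)$. This proves the last claim if $D$ has no positive zeros. Otherwise $D$ is periodic with $D(0)=0$. Both lower limits then vanish by Dirichlet's approximation theorem, and the claim holds again.
\end{proof}

\subsection*{Proof of Theorem \ref{MAIN} (Necessity)}
Let $S(t)$ be exponentially stable. Lemma~\ref{noNEC} gives (i). Since $\inf g>0$ and $\Theta\leq1/\Delta$, Lemma~\ref{ceiling} shows that $\Delta$ is bounded. As $B(\ii\lambda)\to b$ by the Riemann--Lebesgue lemma, (ii) follows. The function $D$ is bounded too, and Fatou's lemma yields
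$$\mu(0^+)=\nu(\R^+)\leq\liminf_{X\to\infty}\int\Big(1-\frac{\sin Xs}{Xs}\Big)\d\nu(s)
=\liminf_{X\to\infty}\frac1X\int_0^XD(\lambda)\,\d\lambda<\infty.$$
This is (iii). Finally, (iv) follows from \eqref{crit} and Lemma~\ref{bounded}.
\qed

\medskip
The necessity of (i) is proved in \cite{CDP}, following \cite{CP}. That of (ii) was known for regular kernels \cite{AMM,MRFS}. Full Dirichlet conditions, which prevent the separation of Fourier modes, are treated in \cite{AGW}, and in \cite{Lima} for thermoelastic models. Conditions (iii) and (iv) hold automatically for the kernels of \cite{CDP,MRFS}, and so do not appear there.

\section{Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
Sufficiency is established in \cite{CDP} for kernels that are absolutely continuous on $[0,\infty)$. A remark in that paper also allows jumps, as long as $\mu'<0$ on a set of positive measure; see \cite{Flat} for the single viscoelastic equation. Under this assumption, \eqref{Phi} and the Riemann--Lebesgue lemma show that $D>0$ on $\R^+$ and $\liminf_{\lambda\to\infty}D(\lambda)>0$. Hence (iv) holds, and those results are contained in Theorem~\ref{MAIN}.

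\subsection*{Proof of Theorem \ref{MAIN} (Sufficiency)}
Under (i)--(iv), Lemma~\ref{bounded} gives $\inf_n\gamma_n>0$, and \eqref{crit} applies.
\qed

\begin{remark}
For bounded kernels with $\mu'=0$ almost everywhere, both alternatives occur. If $\nu$ is a multiple of the Cantor measure on $[0,1]$, its normalized Fourier transform has modulus $\prod_{j\geq1}|\cos(3^{-j}\lambda)|$. This is less than $1$ for $\lambda>0$ and at most $\cos\frac13$ for $\lambda\geq1$, so (iv) holds for every $\omega$. On the other hand, (iv) fails whenever $\nu$ is purely atomic, and in particular for all step kernels. To see this, apply Dirichlet's theorem to finitely many atoms carrying nearly all the mass. It can fail for continuous kernels as well. If $\nu$ is a multiple of the law of $\frac{2\pi}\omega\sum_{j\geq2}X_j/j!$, where the $X_j$ are independent and uniform on $\{0,1\}$, then $D(j!\,\omega)\to0$.
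\end{remark}

\section{Theorem \ref{RATE} (Upper Bound)}

\noindent
In view of Lemma~\ref{noNEC} and \eqref{crit}, only the two-sided estimate is left. If some $\gamma_n$ vanishes, then $\ii\lambda_n$ is an eigenvalue of $\A$, and $h(t)\asymp1\asymp\Gamma(t)$. In this section and the next we may thus assume that all the $\gamma_n$ are positive, so that $g>0$ on $\R$.

We pass from frequency to time by a Plancherel argument in the spirit of \cite{BT,RSS}. This step is not specific to our system, and we include its proof for completeness.

\begin{lemma}
\label{time}
For $t\geq2$ we have
$$h(t)\lesssim\sup_{\lambda\geq0}\frac{\e^{-tg(\lambda)/2}}{1+\lambda}.$$
\end{lemma}

\begin{proof}
Let $w=w(\lambda)=1/t+\ii\lambda$, and let $\zeta$ lie on the segment joining $w$ to $w-g(\lambda)/2$. Then $\|R(\zeta)\|\leq2/g(\lambda)$. This follows from a Neumann series if $|\Re\zeta|\leq g(\lambda)/2$, and from contractivity otherwise. For $z,z'\in\H$ of norm one, the resolvent identity gives
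$$\|R(\zeta)z\|_\H+\|R(\zeta)^*z'\|_\H\leq2Z(\lambda),\qquad
Z(\lambda):=\|R(w)z\|_\H+\|R(w)^*z'\|_\H.$$
Here $Z\leq2t$, and $\int_\R Z^2\,\d\lambda\lesssim t$ by Plancherel's theorem. The function $f(\zeta)=\la R(\zeta)^2R(1)z,z'\ra_\H$ is the Laplace transform of $s\mapsto s\la S(s)R(1)z,z'\ra_\H$. From the identity
$$R(\zeta)^2R(1)=\frac{R(\zeta)^2}{1-\zeta}-\frac{R(\zeta)-R(1)}{(1-\zeta)^2}$$
we obtain, on the above segment,
$$|f(\zeta)|\lesssim\frac1{1+|\lambda|}\Big(Z(\lambda)^2+\frac1{1+\lambda^2}\Big).$$
We can therefore move the inversion integral from the line $\Re\zeta=1/t$ to the Lipschitz curve $\zeta=w(\lambda)-g(\lambda)/2$. This yields
$$t\,|\la S(t)R(1)z,z'\ra_\H|\lesssim
\int_\R\frac{\e^{-tg(\lambda)/2}}{1+|\lambda|}\Big(Z(\lambda)^2+\frac1{1+\lambda^2}\Big)\d\lambda,$$
and the claim follows.
\end{proof}

\subsection*{Proof of Theorem \ref{RATE} (Upper Bound)}
For every $\lambda\geq0$ there is $n$ with $n\asymp1+\lambda$ and $\gamma_n\lesssim g(\lambda)$. For large $\lambda$ this is Lemma~\ref{lower}. On the remaining compact interval $g$ is bounded below, and we take $n=1$. Lemma~\ref{time} then gives $h(t)\leq M\Gamma(t/M)$ for $t\geq2$. For $t\leq2$ it suffices to note that $h(t)\leq1$ and $\Gamma(t)\geq\e^{-2}$.
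\qed

\section{Theorem \ref{RATE} (Lower Bound)}

\noindent
We show that every high peak of the resolvent comes from a nearby eigenvalue. For matrices of fixed size, estimates of this kind are found in \cite{DS}.

\begin{lemma}
\label{eigen}
For large $\lambda$ we have
$$d:=\min\{1,\dist(\ii\lambda,\sigma(\A))\}\lesssim g(\lambda).$$
\end{lemma}

\begin{proof}
We may assume $d>0$. For $|w|<\delta_0$, put $\zeta=\ii\lambda+w$ and split
$$L(w):=\lambda^{-1}P(\zeta)=L_0(w)+L_1,\qquad
L_1u=\frac\kappa\lambda\Big(-\frac{\psi_x}{\rho_1},\frac{\varphi_x+\psi}{\rho_2}\Big).$$
The operator $L_0(w)$ is diagonal in the orthogonal basis formed by $(\sin k_jx,0)$ and $(0,\sin k_jx)$. Its entries are
$$\frac r{\rho_2\lambda}\big(k_j-\vartheta(w)\big)\big(k_j+\vartheta(w)\big),\qquad
\vartheta(w)=-\ii\zeta\sqrt{\rho_2/r},$$
with $r=b_\star$ and $r=B(\zeta)$, respectively. By \eqref{Bder}, $\Re\vartheta\asymp|\vartheta|\asymp\lambda$ and $|\vartheta(w)-\vartheta(0)|\lesssim1$. So the entries have modulus comparable to $|k_j-\vartheta(w)|(1+k_j/\lambda)$.

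For a large constant $\Lambda$, let $Y$ be the span of the basis vectors with $|k_j-\vartheta(0)|\leq\Lambda$. Its dimension is bounded independently of $\lambda$. Replacing the corresponding entries by $\Lambda(1+k_j/\lambda)$, we get a diagonal operator $\tilde L_0(w)$, all of whose entries have modulus $\gtrsim\Lambda(1+k_j/\lambda)$. Hence $\|L_1\tilde L_0^{-1}\|\lesssim1/\Lambda$, and we fix $\Lambda$ so that this norm is at most $1/2$. Then $\tilde L=\tilde L_0+L_1$ has an inverse on $H$ which is analytic in $w$ and uniformly bounded. The operator $W=L_0-\tilde L_0$ is also analytic and uniformly bounded, and its range lies in $Y$. We have
$$L=(I+U)\tilde L,\qquad U=W\tilde L^{-1}.$$
The function $F(w)=\det[(I+U(w))|_Y]$ is analytic and uniformly bounded, and it vanishes exactly when $\zeta\in\sigma(\A)$. Since
$$(I+U)^{-1}=I-[(I+U)|_Y]^{-1}U,$$
Cramer's rule shows that $G=FL^{-1}$ extends to a uniformly bounded analytic function on $|w|<\delta_0$. Furthermore, by \eqref{compr} and contractivity,
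\begin{equation}
\label{right}
\|L(w)^{-1}\|\leq1/w,\qquad0<w<\delta_0.
\end{equation}
As $(I+U)^{-1}=I-WL^{-1}$, we deduce that $|F(\delta_0/2)|\gtrsim1$.

By Jensen's formula, $F$ has at most $N$ zeros $w_i$ in $|w|\leq3\delta_0/4$, counted with multiplicity, where $N\geq1$ is independent of $\lambda$. Write $F=F_0\prod_i(w-w_i)$. The maximum principle gives $|F_0|\lesssim1$. Since $|F_0(\delta_0/2)|\gtrsim1$, Harnack's inequality gives $|F_0(0)|\gtrsim1$. Put $d_0=d\delta_0/(2N)$. From $|w_i|\geq d_0$ we infer that
$$|F(0)|\gtrsim d_0^N,\qquad|F(ld_0)|\lesssim|F(0)|,\quad l=1,\dots,N.$$
By the Cauchy estimates, the $N$th finite difference $\sum_{l=0}^N(-1)^l\binom NlG(ld_0)$ is $O(d_0^N)$. Using \eqref{right}, we conclude that
$$\|G(0)\|\lesssim d_0^N+\sum_{l=1}^N\|G(ld_0)\|\lesssim|F(0)|/d_0.$$
Thus $\eps(\lambda)=\|L(0)^{-1}\|^{-1}\gtrsim d$, and Lemma~\ref{geps} completes the proof.
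\end{proof}

\subsection*{Proof of Theorem \ref{RATE} (Lower Bound)}
Let $\mathcal N$ be the set of large $n$ with $\gamma_n\leq c$, where $c>0$ is a small constant. By Lemmas \ref{modal}, \ref{ceiling} and \ref{eigen}, for every $n\in\mathcal N$ there is an eigenvalue $\zeta_n\in\Pi$ of $\A$ with $|\zeta_n|\lesssim n$ and $|\Re\zeta_n|\leq M_0\gamma_n$, where $M_0$ is independent of $n$. Hence
$$h(t)\geq\frac{\e^{t\Re\zeta_n}}{|1-\zeta_n|}\gtrsim\frac{\e^{-M_0\gamma_nt}}n,\qquad n\in\mathcal N.$$
Since the $\gamma_n$ are positive with infimum zero, $\mathcal N$ is nonempty. In particular, $h(t)\gtrsim\e^{-M_0t}$. Outside $\mathcal N$ the numbers $\gamma_n$ are bounded below, so the corresponding terms of $\Gamma(Mt)$ are at most $\e^{-M_0t}$ if $M$ is large. Therefore $\Gamma(Mt)\lesssim h(t)$.
\qed

\section{Explicit Decay Rates}
\label{Ex}

\noindent
For the usual kernels the modes need not be computed. Indeed, if $\liminf_{\lambda\to\infty}D(\lambda)>0$, then $D$ has no positive zeros, so that $D(\lambda_n)\gtrsim1$. By \eqref{pn},
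\begin{equation}
\label{simple}
\gamma_n\asymp\Theta(\lambda_n).
\end{equation}

\begin{corollary}
\label{examples}
Assume \eqref{NEC}. The following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] If $b\neq b_\star$, and $\mu$ is bounded with $\mu'<0$ on a set of positive measure, then $h(t)\asymp t^{-1/2}$.
\item[(b)] Let $\mu(s)\asymp s^{-\alpha}$ near zero, with $0<\alpha<1$. Then $h(t)\asymp t^{-1/\alpha}$ if $b=b_\star$, and $h(t)\asymp t^{-1/(2-\alpha)}$ otherwise.
\item[(c)] Let $\mu(s)=m\log^+(1/s)$. Then $-\log h(t)\asymp\sqrt t$ if $b=b_\star$, and $h(t)\asymp(t\log t)^{-1/2}$ otherwise.
\item[(d)] Let $b=b_\star$, and let $\mu$ be a step function with $N\geq2$ jumps, located at $s_1,\dots,s_N$. Assume that the vector $\frac\omega{2\pi}(s_1,\dots,s_N)$ is badly approximable, that is,
$$d_j:=\max_i\dist\Big(\frac{j\omega s_i}{2\pi},\mathbb Z\Big)\gtrsim j^{-1/N},\qquad\forall j\geq1.$$
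Then $h(t)\asymp t^{-N/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda$ be large. We have $\Delta\asymp\lambda$ if $b\neq b_\star$, and $\Delta=1+|\Phi(\ii\lambda)|$ otherwise. In case (a), $D\asymp1$. In case (b),
$$|\Phi(\ii\lambda)|\leq\int\min\{2,\lambda s\}\,\d\nu(s)=\lambda\int_0^{2/\lambda}\mu(s)\,\d s\lesssim\lambda^\alpha,$$
whereas, for a sufficiently small constant $c>0$,
$$D(\lambda)\geq(1-\cos c)\big[\mu(c/\lambda)-\mu(1/\lambda)\big]\gtrsim\lambda^\alpha.$$
Thus $D\asymp|\Phi|\asymp\lambda^\alpha$. In case (c), $\Phi(\ii\lambda)=m\int_0^\lambda(1-\e^{-\ii s})s^{-1}\,\d s=m\log\lambda+O(1)$. In each of these cases, the claim follows by inserting \eqref{simple} into $\Gamma$ and recalling that $\lambda_n\asymp n$.

In case (d), $D(j\omega)\asymp d_j^2$. Since $1/j=o(d_j)$, Lemma~\ref{bounded} and \eqref{sqrtD} give $\gamma_n\asymp d_{\lceil n/2\rceil}^2$ for large $n$. The ratio $s_1/s_2$ is irrational, for otherwise Dirichlet's theorem in dimension $N-1$ would contradict the hypothesis. So $D$ has no positive zeros, and $\gamma_n\gtrsim n^{-2/N}$ for all $n$. This proves $\Gamma(t)\lesssim t^{-N/2}$. Conversely, Dirichlet's theorem provides $j\leq t^{N/2}$ with $d_j\lesssim t^{-1/2}$. Such a $j$ is large when $t$ is, and the term $n=2j$ gives $\Gamma(t)\gtrsim t^{-N/2}$.
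\end{proof}

For smooth kernels and different speeds, polynomial decay goes back to \cite{MRFS}; see \cite{JLX} for recent upper bounds for the Volterra problem. The optimal rate in (a) is known for bounded regular kernels when the memory acts on the shear force \cite{GJMO}. The exponents in (b) parallel those obtained in \cite{OL} for an instantaneous fractional damping. A Diophantine law for the resolvent peaks appears in \cite{Zhou}, for a thermoviscoelastic Timoshenko system with hinged ends and a particular step kernel. Theorem~\ref{RATE} requires no regularity or structure of the kernel beyond monotonicity.

\section{Mixed Boundary Conditions}
\label{Mixed}

\noindent
We finally consider the conditions $\varphi=\psi_x=0$, or $\varphi_x=\psi=0$, at both endpoints. The variable subject to the Neumann condition, along with its history in the case of $\psi$, is taken with zero mean.

\begin{theorem}
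For either choice, Theorem~\ref{RATE} holds with the corresponding frequencies and modes. Theorem~\ref{MAIN} holds with {\rm (iv)} replaced by
$$\inf_{j\geq1,\,\pm}D\Big(\sqrt{j^2\omega^2+\varpi^2}\pm\varpi\Big)>0,\qquad
\varpi=\frac12\sqrt{\frac\kappa{\rho_2}}.$$
\end{theorem}

\begin{proof}
In the first case, $H$ is the orthogonal sum of the planes $H_j$ spanned by $(\sin k_jx,0)$ and $(0,\cos k_jx)$, $j\geq1$. After normalization, $K_r$ acts on $H_j$ as the matrix
$$\begin{pmatrix}\kappa k_j^2/\rho_1&\kappa k_j/\sqrt{\rho_1\rho_2}\\
\kappa k_j/\sqrt{\rho_1\rho_2}&(rk_j^2+\kappa)/\rho_2\end{pmatrix}.$$
The second case is unitarily equivalent to the first, through the vectors $(-\cos k_jx,0)$ and $(0,\sin k_jx)$. We treat the first one, for which the previous proofs need four changes.

In Lemma~\ref{ceiling}, we take any $j$ with $|j\omega-\bar\lambda|\leq\omega$, and $w=v=v_0=0$. In Lemma~\ref{eigen}, we use the basis above.

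In Lemmas \ref{freq} and \ref{lower}, the planes $H_j$ replace the parity classes, and \eqref{claim} is obtained as follows. The vectors $u$ and $u_n$ lie in the same $H_j$, with $j\asymp\lambda$. By \eqref{Bder} and Lemma~\ref{obs}, $\|(K_{\beta(\lambda_n)}-\lambda_n^2)u\|_H\lesssim\lambda E$. The two eigenvalues of the matrix differ by at least twice its off-diagonal entry, which is of order $\lambda$. Hence, up to a phase, $\|u-u_n\|_H\lesssim E\lesssim1/\Delta\lesssim\|\psi\|$.

In Lemma~\ref{bounded}, the relation $\gamma_n\asymp D(\Omega_n(b))$ is unchanged. The frequencies are now explicit, since for $r=b=b_\star$ the matrix has eigenvalues $(\sqrt{j^2\omega^2+\varpi^2}\pm\varpi)^2$.
\end{proof}

\begin{remark}
Exponential stability does depend on the boundary conditions. Let $b=b_\star$ and $2\varpi\leq\omega$, and let $\mu$ be constant on $(0,2\pi/\omega)$ and zero afterwards. Then $D(\lambda)$ is a multiple of $1-\cos(2\pi\lambda/\omega)$. The frequencies above differ from $j\omega$ by an amount between $\frac34\varpi$ and $\frac54\varpi$ in modulus, so they stay away from $\omega\mathbb Z$. The same beam is thus exponentially stable under mixed conditions, but not under Dirichlet ones.
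\end{remark}

\end{document}
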